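\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Near-optimal repair of any failures from any helpers\\ with quasi-polynomial sub-packetization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an MDS code with $n$ code blocks, $r=n-k$ of them redundant, in which every block consists of $\ell$ symbols of a base field. If $h\le k$ blocks are lost and $d$ others help to rebuild them, the cut-set bound forces the helpers to send $h\ell/(d-k+h)$ symbols each, on average. There are vector codes, and even Reed--Solomon codes, that meet this bound for every set of failures and every set of helpers, but any linear code that does so has sub-packetization $\ell$ exponential in $k$. The codes known to come within a factor $1+\eps$ of the bound in all these situations have $\ell$ exponential in $r$. At constant rate, both kinds are exponential in $n$.

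We show that quasi-polynomial sub-packetization is enough, at every rate. We construct an MDS vector code over a field of size $O(nr^2)$, with $\ell\le 2^{O(\log^2(r/\eps)/\eps)}\log n$, in which any $h$ blocks can be rebuilt from any $d\ge k$ others while each helper sends at most $(1+\eps)h\ell/(d-k+h)$ symbols. We then obtain the same guarantee for a Reed--Solomon code, over any base field, with $\log\ell=O(\eps^{-2}\log^6(n/\eps))$. It follows that a single Reed--Solomon code with quasi-polynomial sub-packetization realizes, up to a factor $1+\eps$, every distribution of the load among the helpers that the cut-set bound permits.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A storage system based on an $(n,k)$ MDS code spreads a file over $n$ nodes so that any $k$ of them determine it. Lost nodes can always be rebuilt by reading $k$ survivors in full. Dimakis et al.~\cite{dimakis} observed that far less traffic may suffice if more nodes are contacted and each sends only part of its content. To allow this, every node stores a vector of $\ell$ symbols over a base field $\B$. The number $\ell$ is the \emph{sub-packetization level}. When $h\le k$ nodes are rebuilt at one place from $d$ helpers, the total traffic is at least~\cite{dimakis,CJMRS,RKV}
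\begin{equation}
\label{eq:cutset}
d\cdot\frac{h\,\ell}{d-k+h}\quad\text{symbols over }\B .
\end{equation}

The designer of a code does not know how many nodes will fail together, or which survivors will be reachable. One therefore wants a \emph{universal} code, which comes close to \eqref{eq:cutset} for every set of failures and every set of helpers. Ye and Barg~\cite{YB17} found universal vector codes that meet \eqref{eq:cutset} exactly, and Tamo, Ye and Barg~\cite{TYB} found Reed--Solomon codes that do so. Their sub-packetization is at least exponential in $n$. Exponential growth is unavoidable: for linear codes, the single case $h=1$, $d=k+1$ already forces $\ell\ge 2^{\Omega(k)}$~\cite{AG}.

Guruswami and Rawat~\cite{GR} showed that a small loss in bandwidth can shrink $\ell$ enormously. For $h=1$ and $d=n-1$, they came within a factor $1+1/t$ of \eqref{eq:cutset} with $\ell=r^t$, where $r=n-k$. They closed with three questions: how to reduce the field size, how to handle general $d$, and how to handle several failures. Ramkumar, Raviv and Tamo~\cite{RRT} later built universal codes over small fields that are within a factor $1+\eps$ of the bound. Their sub-packetization is logarithmic in $n$ for fixed $r$, but exponential in $r$. So at constant rate the relaxation had not taken universal codes below exponential size. This paper does so.

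\medskip
\noindent\textbf{Our contributions.} Fix $0<\eps\le1$. In the first two results below, one code serves all sets of failures and all sets of helpers, and \emph{each} helper sends at most $1+\eps$ times its share of \eqref{eq:cutset}.
\begin{itemize}
\item \textbf{Universal vector codes.} We construct such codes with $\ell\le 2^{O(\log^2(r/\eps)/\eps)}\log n$ over any prime field with at least $nr^2$ elements. For fixed $\eps$ this is $r^{O(\log r)}\log n$. When all survivors help, they only forward stored symbols (repair by transfer).
\item \textbf{Universal Reed--Solomon codes.} Over any base field, we construct Reed--Solomon codes with the same bandwidth guarantee and $\log\ell=O(\eps^{-2}\log^6(n/\eps))$. Reed--Solomon codes that meet \eqref{eq:cutset} exactly need $\log\ell=\Omega(k\log k)$~\cite{TYB}.
\item \textbf{Unequal helpers.} At the cost of a further factor $\lceil n/\eps\rceil$ in $\ell$, both codes can follow any division of the load that the cut-set bound allows, up to a factor $(1+\eps)^2$ at each helper.
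\end{itemize}

Two ideas drive the constructions. The first concerns interference. In \cite{RTGE,RRT}, each component of the code assigns to each node one direction in a product space. Two nodes with the same direction interfere at a cost of up to a factor $r$, so about $r/\eps$ directions are needed, and $\ell$ is exponential in their number. We instead assemble a node's direction from $O(\log(r/\eps))$ small pieces. Sharing a piece costs only a small factor, so polylogarithmically many pieces suffice.

The second idea deals with many failures. We rebuild the lost blocks one at a time, as in \cite{YB17,TYB}. This meets \eqref{eq:cutset} only if the successive downloads overlap as independent events would. Giving each failed node its own direction achieves this, but needs $\ell\ge2^h$. We obtain the independence from the repair scheme instead of the code. All downloads are subsets of one common family of monomials, and each of them may be translated at will. Independent random translations then produce the required overlap, even when there are far more failures than directions.

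\medskip
\noindent\textbf{Organization.} Section~\ref{sec:background} fixes notation and reviews earlier work. Section~\ref{sec:main} states the results and develops the repair procedure common to both constructions. Section~\ref{sec:vector} treats vector codes, and Section~\ref{sec:rs} treats Reed--Solomon codes. Section~\ref{sec:conclusion} lists what remains open. Some auxiliary proofs are in the appendices.

\section{Background and related work}
\label{sec:background}

\subsection{Preliminaries}
\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$ and $r=n-k$. A \emph{linear MDS vector code} is a $\B$-linear subspace of $(\B^\ell)^n$ of dimension $k\ell$ in which any $k$ of the $n$ code blocks $c_1,\dots,c_n\in\B^\ell$ determine the codeword. The \emph{direct sum} of several such codes, called its \emph{components}, is formed by concatenating their $j$-th blocks for each $j$. It is again an MDS code.

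All our components have the following form. Let $\A$ be a finite-dimensional commutative $\B$-algebra with a linear map $\varphi:\A\to\B$ such that the form $\varphi(xy)$ is nondegenerate. Let $\alpha_1,\dots,\alpha_n\in\A$ be elements whose pairwise differences are units. Define
\begin{equation}
\label{eq:code}
\Cc(\alpha)=\Big\{c\in\A^n:\ \sum_{j=1}^n\alpha_j^e\,c_j=0\ \text{ for }0\le e<r\Big\}.
\end{equation}
Any $r$ columns of this system form a Vandermonde matrix whose determinant is a unit. Hence $\Cc(\alpha)$ is an MDS vector code with sub-packetization level $\dim_\B\A$. If $\A$ is a field, multiplying the blocks by suitable nonzero constants turns $\Cc(\alpha)$ into the Reed--Solomon code $\{(f(\alpha_1),\dots,f(\alpha_n)):\deg f<k\}$. Such a scaling has no effect on repair bandwidth.

Both constructions use a code of large distance. The following standard fact is proved in Appendix~\ref{app:chernoff}.

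\begin{proposition}
\label{prop:words}
Let $0<\gamma<1$, and let $Q\ge 2/\gamma$ and $D\ge 12(\ln n)/\gamma$ be integers. There are words $w_1,\dots,w_n\in[Q]^D$ any two of which agree in at most $\gamma D$ positions.
\end{proposition}

\subsection{Exact repair of several code blocks}
\label{sec:repairproblem}

A \emph{repair pattern} is a pair of disjoint sets $\Fc,\Rc\subseteq[n]$, the failures and the helpers, with $|\Fc|=h\ge1$ and $|\Rc|=d\ge k$. Throughout we put
\[
s=d-k+h,\qquad\text{so that}\quad h\le s\le r .
\]
In a linear repair scheme, each helper $j$ sends some $\B$-linear functions of $c_j$, and the symbols sent determine $c_i$ for all $i\in\Fc$. The functions may depend on the pattern. This is the centralized model of \cite{CJMRS,RKV}. The scheme repairs \emph{by transfer} if every symbol sent is a stored symbol.

Suppose that $h\le k$ and that survivor $j$ sends $b_j\ell$ symbols, where $0\le b_j\le1$. Given any $k-h$ surviving blocks, the failed blocks can still take all $|\B|^{h\ell}$ values. Therefore
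\begin{equation}
\label{eq:region}
\sum_{j\notin \Fc\cup K}b_j\ \ge\ h\qquad\text{for every }K\subseteq[n]\setminus\Fc\text{ with }|K|=k-h .
\end{equation}
Averaging over $K\subseteq\Rc$ gives \eqref{eq:cutset}.

\medskip
\noindent\textbf{Vector codes.} Cadambe et al.~\cite{CJMRS} approached \eqref{eq:cutset} as $\ell\to\infty$, using boxes of monomials that are almost invariant under multiplication. We use such boxes in Section~\ref{sec:rs}. The universal codes of \cite{YB17} have the form \eqref{eq:code}, and that paper also removes unavailable nodes by means of a polynomial that vanishes on them. Rawat, Tamo, Guruswami and Efremenko~\cite{RTGE} introduced $\eps$-MSR codes, in which every helper is individually within a factor $1+\eps$ of the bound. They built them as direct sums indexed by the positions of a code of large distance, a device that we borrow in Section~\ref{sec:vector}. Guruswami, Lokam and Jayaraman~\cite{GLJ} allowed $d<n-1$ with some helpers prescribed. Ramkumar, Raviv and Tamo~\cite{RRT} used group algebras to allow arbitrary helpers and several failures. Theirs is the closest earlier work to Theorem~\ref{thm:vector}.

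\medskip
\noindent\textbf{Reed--Solomon codes.} Guruswami and Wootters~\cite{GW} described the linear repair of scalar codes in terms of traces of dual codewords. Ye and Barg~\cite{YB16} took powers of one field generator as evaluation points and obtained asymptotically optimal repair of one failure with $\ell=r^n$. Later refinements include \cite{CV,LWJ}. The exactly optimal codes of \cite{TYB} rest on extensions of distinct prime degrees. They are the closest earlier work to Theorem~\ref{thm:rs}. At constant rate, Guruswami and Jiang~\cite{GJ} obtained polynomial $\ell$ and near-optimal total bandwidth for one failure, with the helpers chosen by the repair scheme. Table~\ref{tab:comparison} collects the main parameters.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\caption{MDS codes with optimal or near-optimal repair bandwidth.}
\label{tab:comparison}
\medskip
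\begin{tabular}{l|c|c|c|c}
\hline\hline
Construction & Type & Repair patterns & Ratio to cut-set bound & Sub-packetization level\\
\hline
\cite{GR} & vector & $h=1$, $d=n-1$ & $1+\eps$ in total & $r^{\lceil 1/\eps\rceil}$\\
\cite{RTGE} & vector & $h=1$, $d=n-1$ & $1+\eps$ per helper & $r^{O(r/\eps)}\log n$\\
\cite{YB17} & vector & all & $1$ & $\mathrm{lcm}(1,\dots,r)^n$\\
\cite{RRT} & vector & all & $1+\eps$ per helper & $2^{\Omega(r)}\log n$\\
Theorem~\ref{thm:vector} & vector & all & $1+\eps$ per helper & $2^{O(\log^2(r/\eps)/\eps)}\log n$\\
\hline
\cite{GJ} & RS & $h=1$, chosen helpers & $1+\eps$ in total & $r^{O(1/\eps)}$ at constant rate\\
\cite{TYB} & RS & all & $1$ & at least $n!$\\
Theorem~\ref{thm:rs} & RS & all & $1+\eps$ per helper & $2^{O(\log^6(n/\eps)/\eps^2)}$\\
\hline
\end{tabular}
\end{table}

\section{Universally repairable MDS codes with near-optimal bandwidth}
\label{sec:main}

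\begin{definition}
A linear MDS vector code with sub-packetization level $\ell$ is \emph{$(1+\eps,\ell)$-universally repairable} if every repair pattern has a linear repair scheme in which each helper sends at most $(1+\eps)\,h\ell/(d-k+h)$ symbols over $\B$.
\end{definition}

In the statements below, $k\ge1$, $r=n-k\ge2$ and $0<\eps\le1$ are arbitrary, and all implied constants are absolute.

\begin{theorem}
\label{thm:vector}
For every prime $q\ge nr^2$ there is a $(1+\eps,\ell)$-universally repairable $(n,k)$ MDS vector code over $\B=\F_q$ with
\[
\ell\le 2^{O(\log^2(r/\eps)/\eps)}\cdot\log n .
\]
For all patterns with $d=n-h$, the repair is by transfer.
\end{theorem}

\begin{theorem}
\label{thm:rs}
Every finite field $\B$ has an extension $\F$ of some degree $\ell$ with
\[
\log\ell=O\big(\eps^{-2}\log^6(n/\eps)\big)
\]
over which there is a $(1+\eps,\ell)$-universally repairable $(n,k)$ Reed--Solomon code.
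\end{theorem}

Time-sharing extends both theorems to the whole region \eqref{eq:region}. The proof is in Appendix~\ref{app:region}.

\begin{corollary}
\label{cor:region}
If $\ell$ is multiplied by $\lceil n/\eps\rceil$, the codes in Theorems~\ref{thm:vector} and~\ref{thm:rs} can be chosen with the following additional property. For every set $\Fc$ of $h\le k$ failures and all $b_j\in[0,1]$ satisfying \eqref{eq:region}, there is a repair scheme in which each survivor $j$ sends at most $(1+\eps)^2b_j\ell$ symbols.
\end{corollary}

\begin{remark}
If $h>k$, the optimal total bandwidth is $k\ell$. A universally repairable code is near-optimal here too. Rebuilding any $k$ of the failed blocks costs each helper at most $(1+\eps)k\ell/d$ symbols, and those blocks determine the others.
\end{remark}

\subsection{Repairing the failed blocks one at a time}
\label{sec:steps}

Consider a code $\Cc(\alpha)$ and a pattern with $\Fc=\{i_1,\dots,i_h\}$. Let
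\[
M(X)=\prod_{j\notin\Fc\cup\Rc}(X-\alpha_j),\qquad \tilde c_j=M(\alpha_j)\,c_j .
\]
The polynomial $M$ has degree $n-h-d=r-s$. For $a\in[h]$, a \emph{step} for $i_a$ consists of a polynomial $P_a\in\A[X]$, an integer $u_a\ge1$ and a set $E_a\subseteq\A$ such that:
\begin{enumerate}
\item[(S1)] $P_a(\alpha_{i_b})=0$ for all $b>a$, and $P_a(\alpha_{i_a})$ is a unit;
\item[(S2)] $\deg P_a+u_a\le s$;
\item[(S3)] the elements $x\,\alpha_{i_a}^e$, with $x\in E_a$ and $0\le e<u_a$, span $\A$ over $\B$.
\end{enumerate}
The \emph{demand} of this step on helper $j$ is the subspace
\[
V_{a,j}=\mathrm{span}_\B\{x\,P_a(\alpha_j)\,\alpha_j^e:\ x\in E_a,\ 0\le e<u_a\}.
\]

\begin{proposition}
\label{prop:steps}
Suppose that a step is given for each failed block. Let each helper $j$ send $\varphi(z\tilde c_j)$ for all $z$ in a set whose span contains $V_{1,j}+\dots+V_{h,j}$. Then the failed blocks can be recovered.
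\end{proposition}

\begin{proof}
Assume that $c_{i_1},\dots,c_{i_{a-1}}$ are known. Let $x\in E_a$ and $0\le e<u_a$. By (S2), the polynomial $xM(X)P_a(X)X^e$ has degree less than $r$. So \eqref{eq:code} gives
\[
\sum_{j\in\Fc\cup\Rc}\varphi\big(x\,P_a(\alpha_j)\,\alpha_j^e\,\tilde c_j\big)=0 .
\]
The terms with $j\in\Rc$ can be computed from the download. The terms with $j=i_b$ are known if $b<a$ and vanish if $b>a$. This leaves the term with $j=i_a$, which is therefore known. By (S3) and the nondegeneracy of $\varphi$, these terms determine $P_a(\alpha_{i_a})M(\alpha_{i_a})c_{i_a}$. Both factors in front of $c_{i_a}$ are units.
\end{proof}

\subsection{Overlap between the steps}
\label{sec:overlap}

From now on $\delta=\eps/100$. If $s-h\le\eps h$, then $(1+\eps)h/s\ge1$, and every helper may simply send its whole block. So we always assume $s-h>\eps h$, which implies $s-h>\eps s/2$. Put
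\begin{equation}
\label{eq:v}
v_a=s-h+a\quad(a\in[h]),\qquad\text{so that}\quad 2\le v_a\le s\quad\text{and}\quad \delta s\le v_a/50 .
\end{equation}
Ideally, $P_a$ has degree $h-a$, we can take $u_a=v_a$, and step $a$ demands a fraction $1/v_a$ of each helper's block.

\begin{example}
Let $h=2$ and $d=k+2$, so that $s=4$. The two ideal steps demand the fractions $1/3$ and $1/4$. Their sum $7/12$ exceeds the cut-set value $1/2$. If the two demands are independent subsets of a common basis, their union has density $1-\frac23\cdot\frac34=\frac12$.
\end{example}

The next proposition shows that this calculation tolerates errors.

\begin{proposition}
\label{prop:overlap}
Let $F_1,\dots,F_h$ be random subsets of a finite set $\Omega$. Suppose that, conditioned on some random variable $\omega$, they are independent and satisfy $\Pb(g\in F_a\mid\omega)\le p_a(\omega)\le1$ for all $g\in\Omega$. If
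\[
\E\,(p_a-1/v_a)^+\le \eta\, s/v_a^2\qquad\text{for all }a\in[h],
\]
then $\E\,|F_1\cup\dots\cup F_h|\le(1+2\eta)\,(h/s)\,|\Omega|$.
\end{proposition}

\begin{proof}
Put $z_a=(p_a-1/v_a)^+$. Since $v_a\ge2$, we have $1-p_a\ge(1-1/v_a)(1-2z_a)^+$. The product of the numbers $1-1/v_a$ telescopes to $(s-h)/s$. So, given $\omega$, a fixed $g$ avoids all the sets with probability at least $\frac{s-h}{s}\big(1-2\sum_az_a\big)$. Moreover,
\[
\sum_a\E z_a\le\eta s\sum_a\Big(\frac1{v_a-1}-\frac1{v_a}\Big)=\frac{\eta h}{s-h}.
\]
Hence $g$ lies in the union with probability at most $h/s+2\eta h/s$.
\end{proof}

In both constructions, a step deviates from the ideal in three ways. The later failures lower $u_a$ from $v=v_a$ to $v-\Delta$. Rounding adds at most $\delta/v$ to the density of the demand. Interference with the helper multiplies this density by some $\kappa\ge1$. For $0\le\Delta\le v/2$ we have $\frac1{v-\Delta}+\frac\delta v\le\frac3v$ and $\frac1{v-\Delta}-\frac1v\le\frac{2\Delta}{v^2}$. Therefore
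\begin{equation}
\label{eq:excess}
\kappa\Big(\frac1{v-\Delta}+\frac\delta v\Big)-\frac1v\ \le\ \frac{3(\kappa-1)}{v}+\frac{2\Delta}{v^2}+\frac\delta v .
\end{equation}

Finally, a direct sum converts bounds on expected downloads into bounds that hold for all helpers at once. The proof is in Appendix~\ref{app:chernoff}.

\begin{proposition}
\label{prop:balance}
Let a code be the direct sum of $T\ge54\,r(\ln n)/\eps^2$ components with equal sub-packetization levels, and fix a repair pattern. Suppose that each component has a random repair scheme that always succeeds. Suppose also that each helper's expected download, summed over the components, is at most $(1+\eps/2)h\ell/s$. Then for some outcome of the random choices, every helper sends at most $(1+\eps)h\ell/s$ symbols.
\end{proposition}

\section{Construction of universally repairable MDS vector codes}
\label{sec:vector}

This section proves Theorem~\ref{thm:vector}. Here $\B=\F_q$ for a prime $q\ge nr^2$. In particular, $q$ is odd.

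\subsection{Code construction}
\label{sec:vconstruction}

Let $m=\lceil\log_2(r/\delta)\rceil$, and let $B$ be the power of two with $6m/\delta\le B<12m/\delta$. Consider the algebras
\[
\A_0=\B[z_1,\dots,z_m]/(z_l^2-1),\qquad \A=\B[\,y_{l,b}:l\in[m],\,b\in[B]\,]/(y_{l,b}^2-1).
\]
Their squarefree monomials form multiplicative groups $Y$ and $\Omega$, of orders $2^m$ and $2^{mB}$, and these groups are bases of the algebras. A node stores an element of $\A$ as its list of coefficients. Let $\varphi$ be the constant coefficient. Then $\varphi(gc)$ is the coefficient of the monomial $g$ in $c$, so $\varphi(xy)$ is nondegenerate.

Evaluation at sign vectors identifies $\A_0$ with the algebra of all functions $\{\pm1\}^m\to\B$, and similarly for $\A$. An element is a unit exactly when none of its values is zero.

For each $u\in[r]$, fix an arbitrary set $C_u\subseteq Y$ of $\lceil 2^m/u\rceil$ monomials. We need one element of $\A_0$ that works for all $u$ simultaneously.

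\begin{proposition}
\label{prop:lambda}
There is $\lambda\in\A_0$, with all its values in $\{0,1,\dots,r^2-1\}$, such that for every $u\in[r]$ the elements $x\lambda^e$, with $x\in C_u$ and $0\le e<u$, span $\A_0$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lambda}.
\end{proof}

\noindent\textbf{One component.} A \emph{type} is a vector $\tau\in[B]^m$. Given types $\tau_1,\dots,\tau_n$, we say that node $j$ \emph{owns} the $m$ variables $y_{l,\tau_j(l)}$. A variable may have many owners. Set
\begin{equation}
\label{eq:alpha}
\alpha_j=(j-1)r^2+\lambda\big(y_{1,\tau_j(1)},\dots,y_{m,\tau_j(m)}\big).
\end{equation}
The values of $\alpha_j$ lie in $I_j=\{(j-1)r^2,\dots,jr^2-1\}$. These sets are disjoint in $\B$, so the differences $\alpha_i-\alpha_j$ are units. Thus every choice of types gives a code $\Cc(\alpha)$.

\medskip
\noindent\textbf{The whole code.} Let $\gamma=\delta/r^3$, $Q=B^m$ and $D=\lceil12(\ln n)/\gamma\rceil$. Since $B\ge16$, we have $Q\ge 2^{4m}\ge2/\gamma$. Identify each of $[Q]$ and $[B]^m$ with the field $\F_Q$, and take words $w_1,\dots,w_n\in\F_Q^D$ from Proposition~\ref{prop:words}. For each position $x\in[D]$ and each polynomial $f\in\F_Q[X]$ of degree at most $2$, form the component with types
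\[
\tau_j=f\big(w_j(x)\big),\qquad j\in[n].
\]
Our code is the direct sum of these $T=DQ^3$ components.

\subsection{Exact repair of the failed code blocks}
\label{sec:vrepair}

Fix a repair pattern. We first describe step $a$ inside one component. Write $i=i_a$, $v=v_a$ and $J=\{i_{a+1},\dots,i_h\}$.

Let $\pi:\Omega\to Y$ be the homomorphism that sends $y_{l,\tau_i(l)}$ to $z_l$ and every other variable to $1$. For $j\ne i$, let $H_j\le Y$ be generated by the $z_l$ with $\tau_j(l)=\tau_i(l)$. Then $\pi$ maps every monomial in the variables of $j$ into $H_j$. Put
\[
\kappa_j=|H_j|,\qquad \Delta=\sum_{j\in J}(\kappa_j-1).
\]
We define the step together with sets $F_{a,j}\subseteq\Omega$ whose spans contain its demands.

\begin{enumerate}
\item \emph{The case $\Delta>v/2$.} Take $P_a=\prod_{j\in J}(X-\alpha_j)$, $u_a=1$ and $E_a=\Omega$. Conditions (S1)--(S3) are clear. For every helper $j$, put $F_{a,j}=\Omega$ and $p_{a,j}=1$.

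\item \emph{The case $\Delta\le v/2$.} For $j\in J$, let $\Gamma_j$ be the group of automorphisms of $\A$ that negate some of the variables owned by both $i$ and $j$. It has order $\kappa_j$. Choose $\theta_a\in Y$ uniformly at random, and take
\[
P_a(X)=\prod_{j\in J}\ \prod_{\psi\in\Gamma_j}\big(X-\psi(\alpha_j)\big),\qquad u_a=v-\Delta,\qquad E_a=\pi^{-1}(\theta_aC_{u_a}).
\]
Note that $1\le u_a\le r$. The polynomial $P_a$ vanishes at $\alpha_j$ for $j\in J$. The values of $\psi(\alpha_j)$ lie in $I_j$, so $P_a(\alpha_i)$ is a unit. This is (S1). Condition (S2) holds because $\deg P_a=h-a+\Delta=s-u_a$.

For (S3), identify $\A_0$ with the subalgebra generated by the variables of $i$. Then $\alpha_i$ and $\lambda$ differ by a constant, so their powers with exponent below $u_a$ have the same span. By Proposition~\ref{prop:lambda}, the products of these powers with $\theta_aC_{u_a}$ span $\theta_a\A_0=\A_0$. Since $E_a=\theta_aC_{u_a}\cdot\ker\pi$, their products with $E_a$ span $\A$.

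We now locate the demands. The coefficients of $\prod_{\psi\in\Gamma_j}(X-\psi(\alpha_j))$ involve only variables of $j$, and they are fixed by $\Gamma_j$. As $q$ is odd, they involve no variable of $i$. So all coefficients of $P_a$ lie in the span of $\ker\pi$. For a helper $j$, it follows that $V_{a,j}$ lies in the span of
\[
F_{a,j}=\pi^{-1}(\theta_aC_{u_a}H_j).
\]
A fixed monomial belongs to $F_{a,j}$ with probability $|C_{u_a}H_j|/2^m$. Since $2^{-m}\le\delta/r\le\delta/v$, this is at most
\[
p_{a,j}=\min\Big\{1,\ \kappa_j\Big(\frac1{v-\Delta}+\frac\delta v\Big)\Big\}.
\]
\end{enumerate}

The translations $\theta_a$ are chosen independently for all steps and all components. In each component, helper $j$ sends the coefficients of $\tilde c_j$ at the monomials in $F_{1,j}\cup\dots\cup F_{h,j}$. By Proposition~\ref{prop:steps}, the repair always succeeds. If $d=n-h$, then $M=1$ and $\tilde c_j=c_j$, so the repair is by transfer.

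\medskip
\noindent\textbf{The expected download.} Fix a helper $j$. Call a position $x\in[D]$ \emph{separating} if the words of the $h+1$ nodes in $\Fc\cup\{j\}$ have distinct letters at $x$. The fraction of positions that are not separating is at most
\begin{equation}
\label{eq:nonsep}
\binom{h+1}{2}\gamma\le r^2\gamma=\frac\delta r\le\frac{\delta h}{s}.
\end{equation}

Fix a separating position, and let $f$ be uniformly random. The types of the nodes in $\Fc\cup\{j\}$ are then uniform and $3$-wise independent. Consider step $a$, with the notation above. For $j'\in J\cup\{j\}$, the types $\tau_{j'}$ and $\tau_i$ agree in each coordinate independently with probability $1/B$. Hence
\[
\E\,\kappa_{j'}^2=(1+3/B)^m\le e^{\delta/2}\le1+\delta .
\]
Both $\kappa_{j'}-1$ and $(\kappa_{j'}-1)^2$ are at most $\kappa_{j'}^2-1$, so both have mean at most $\delta$. Given $\tau_i$, the variables $\kappa_{j'}$ are pairwise independent, and their distribution does not depend on $\tau_i$. So they are pairwise independent, and
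\[
\E\,\Delta\le\delta s,\qquad \mathrm{Var}\,\Delta\le\delta s .
\]
By \eqref{eq:v} we have $\E\,\Delta\le v/4$. Chebyshev's inequality now gives $\Pb(\Delta>v/2)\le16\,\delta s/v^2$. Applying \eqref{eq:excess} when $\Delta\le v/2$, we obtain
\[
\E\,(p_{a,j}-1/v)^+\le\frac{16\,\delta s}{v^2}+\frac{3\delta}{v}+\frac{2\delta s}{v^2}+\frac\delta v\le\frac{22\,\delta s}{v^2}.
\]

Apply Proposition~\ref{prop:overlap} with $\omega=f$ and $\eta=22\delta$. Over the components at a separating position, helper $j$ sends an expected fraction of at most $(1+44\delta)h/s$ of its symbols. At any other position it sends at most all of them. By \eqref{eq:nonsep}, its total expected download is at most
\[
(1+45\delta)\,h\ell/s\le(1+\eps/2)\,h\ell/s .
\]
Since $T\ge DQ\ge24\,r(\ln n)/\delta^2$, Proposition~\ref{prop:balance} supplies the required repair scheme.

\subsection{MDS property and sub-packetization level}

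Every component has the form \eqref{eq:code} with unit differences, so the code is MDS. Its sub-packetization level is $\ell=DQ^3\,2^{mB}$. Here $D=O(r^3\eps^{-1}\log n)$, $Q\le2^{mB}$ and $mB=O(\log^2(r/\eps)/\eps)$. This completes the proof of Theorem~\ref{thm:vector}.

\begin{remark}
The proofs of Propositions~\ref{prop:words} and~\ref{prop:lambda} are algorithmic, so the code can be written down deterministically in time polynomial in $n$, $\ell$ and $\log q$. For any given pattern, random translations meet the bandwidth bound with probability at least $1-1/n$.
\end{remark}

\section{Construction of universally repairable Reed--Solomon codes}
\label{sec:rs}

This section proves Theorem~\ref{thm:rs}. Two features of Section~\ref{sec:vector} are unavailable when $\A$ is a field. First, a field has no independent square roots of $1$. We replace them by congruences, modulo small primes, on the exponents of monomials. Second, a node has a single evaluation point, so its type cannot vary between components. We give each node a large set of variables once and for all, and the repair scheme chooses which of them to use.

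\subsection{Code construction}
\label{sec:rsconstruction}

Let $q_1<\dots<q_t$ be the first $t$ primes, where $t$ is minimal subject to $L:=q_1\cdots q_t\ge r/\delta$. By Chebyshev's estimate, $q_t=O(\log(r/\eps))$. So $\sigma:=q_1+\dots+q_t=O(\log^2(r/\eps))$. Put
\[
\gamma=\frac{\delta}{4\sigma},\quad Q=\Big\lceil\frac2\gamma\Big\rceil,\quad D=\Big\lceil\frac{12\ln n}{\gamma}\Big\rceil,\quad N=DQ,\quad W=\Big\lceil\frac{4rN}{\delta}\Big\rceil,\quad T=\Big\lceil\frac{54\,r\ln n}{\eps^2}\Big\rceil .
\]
Take words $w_j$ from Proposition~\ref{prop:words}, identify $[D]\times[Q]$ with $[N]$, and let $S_j=\{(x,w_j(x)):x\in[D]\}$. Then
\begin{equation}
\label{eq:design}
|S_j|=D,\qquad |S_i\cap S_j|\le\gamma D\quad(i\ne j).
\end{equation}
Let $\mathbf e_j\in\{0,1\}^N$ be the indicator vector of $S_j$.

Let $\A=\B(\beta)$ be an extension field of degree $W^N$, and let $\varphi$ be the trace to $\B$. For $\mathbf x\in\Z^N$, write
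\[
y^{\mathbf x}=\beta^{\,x_1+x_2W+\dots+x_NW^{N-1}} .
\]
Then $y^{\mathbf x+\mathbf x'}=y^{\mathbf x}y^{\mathbf x'}$, and the monomials $y^{\mathbf x}$ with $\mathbf x\in[0,W)^N$ form a basis of $\A$. (Intervals in this section consist of integers.) The evaluation points are
\[
\alpha_j=y^{\mathbf e_j},\qquad j\in[n].
\]
They are distinct members of this basis. Finally, let $\F$ be an extension of $\A$ of degree $T$. Our code is the $(n,k)$ Reed--Solomon code over $\F$ with evaluation points $\alpha_1,\dots,\alpha_n$.

The evaluation points lie in $\A$. Expanding the code blocks in a basis of $\F$ over $\A$ therefore exhibits the code as a direct sum of $T$ Reed--Solomon codes over $\A$. After scaling the blocks, each of these is $\Cc(\alpha)$.

\subsection{Exact repair of the failed code blocks}
\label{sec:rsrepair}

Fix a repair pattern. We describe a random step $a$ for $\Cc(\alpha)$. Again write $i=i_a$, $v=v_a$ and $J=\{i_{a+1},\dots,i_h\}$. The step is chosen in two stages.

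\begin{enumerate}
\item \emph{Choosing one variable for each prime.} We choose $b_1,\dots,b_t\in S_i$ in turn, allowing repetitions. For $j\ne i$ and $0\le l\le t$, put
\[
\kappa_j^{(l)}=\prod_{l'\le l:\ b_{l'}\in S_j}q_{l'},\qquad K_l=\sum_{j\in J}\kappa_j^{(l)} .
\]
Suppose that $b_1,\dots,b_{l-1}$ have been chosen. If $b_l$ were uniform in $S_i$, then by \eqref{eq:design} the nonnegative increment $K_l-K_{l-1}$ would have mean at most $\gamma q_lK_{l-1}$. By Markov's inequality, at least half of the elements of $S_i$ give $K_l\le(1+2\gamma q_l)K_{l-1}$. Choose $b_l$ uniformly among those elements.

Whatever the earlier choices were, $b_l$ then lies in a given $S_j$, $j\neq i$, with probability at most $2\gamma$. Write $\kappa_j=\kappa_j^{(t)}$ and $\Delta=K_t-|J|$. Since $K_0=|J|$ and $\prod_l(1+2\gamma q_l)\le e^{2\gamma\sigma}\le1+\delta$, we get
\begin{equation}
\label{eq:rsbounds}
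0\le\Delta\le\delta s\ \text{ always},\qquad \E\,\kappa_j\le1+\delta\ \text{ for every }j\ne i .
\end{equation}
Using the Chinese remainder theorem, define a homomorphism $\pi:\Z^N\to\Z_L$ by $\pi(\mathbf x)\equiv x_{b_l}\pmod{q_l}$ for all $l\in[t]$. Then $\pi(\mathbf e_i)=1$, and $\pi(\mathbf e_j)$ has order $\kappa_j$ for $j\ne i$.

\item \emph{Choosing a translation.} Let $u_a=v-\Delta$. By \eqref{eq:v} and \eqref{eq:rsbounds}, $u_a\ge v/2\ge1$. Let $C\subseteq\Z_L$ consist of the $\lceil L/u_a\rceil$ multiples of $u_a$ in $[0,L)$. Choose $\theta_a\in\Z_L$ uniformly, and take
\[
P_a(X)=\prod_{j\in J}\big(X^{\kappa_j}-\alpha_j^{\kappa_j}\big),\qquad
E_a=\big\{y^{\mathbf x}:\ \mathbf x\in[-r,W)^N,\ \pi(\mathbf x)\in\theta_a+C\big\}.
\]
\end{enumerate}

We check that this is a step. Condition (S2) holds because $\deg P_a=K_t=h-a+\Delta=s-u_a$. In particular, $\kappa_j<r<W$ for $j\in J$. So $\alpha_i^{\kappa_j}=y^{\kappa_j\mathbf e_i}$ and $\alpha_j^{\kappa_j}=y^{\kappa_j\mathbf e_j}$ are distinct basis elements, and $P_a(\alpha_i)\ne0$. As $P_a(\alpha_j)=0$ for $j\in J$, we have (S1). For (S3), let $\mathbf x\in[0,W)^N$. Since $C+[0,u_a)=\Z_L$ and $\pi(\mathbf e_i)=1$, there is $e\in[0,u_a)$ with $\pi(\mathbf x-e\,\mathbf e_i)\in\theta_a+C$. Then $y^{\mathbf x-e\mathbf e_i}\in E_a$, and $y^{\mathbf x}=y^{\mathbf x-e\mathbf e_i}\alpha_i^e$.

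\medskip
\noindent\textbf{The expected download.} Let $\Omega=[-r,W+r)^N$. Then
\begin{equation}
\label{eq:box}
|\Omega|=(1+2r/W)^N\,W^N\le e^{\delta/2}\,W^N\le(1+\delta)W^N .
\end{equation}
Fix a helper $j$, and let $0\le e<u_a$. Expanding $P_a(\alpha_j)\alpha_j^e$ gives a signed sum of monomials $y^{\mathbf x'}$. Each exponent $\mathbf x'$ is a nonnegative multiple of $\mathbf e_j$ plus some of the vectors $\kappa_{j'}\mathbf e_{j'}$ with $j'\in J$. In all it is a sum of $\deg P_a+e<r$ indicator vectors, so $\mathbf x'\in[0,r)^N$. Also $\pi(\kappa_{j'}\mathbf e_{j'})=0$, so $\pi(\mathbf x')$ lies in the subgroup $H_j$ generated by $\pi(\mathbf e_j)$. Hence $V_{a,j}$ lies in the span of the monomials with exponents in
\[
F_{a,j}=\{\mathbf x\in\Omega:\ \pi(\mathbf x)\in\theta_a+C+H_j\}.
\]

Let $\omega$ denote the first-stage choices of all $h$ steps, and choose $\theta_1,\dots,\theta_h$ independently. Given $\omega$, a fixed $\mathbf x\in\Omega$ belongs to $F_{a,j}$ with probability $|C+H_j|/L$. Since $|H_j|=\kappa_j$ and $1/L\le\delta/v$, this is at most
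\[
p_{a,j}=\min\Big\{1,\ \kappa_j\Big(\frac1{v-\Delta}+\frac\delta v\Big)\Big\}.
\]
By \eqref{eq:excess} and \eqref{eq:rsbounds},
\[
\E\,(p_{a,j}-1/v)^+\le\frac{3\delta}v+\frac{2\delta s}{v^2}+\frac\delta v\le\frac{6\,\delta s}{v^2}.
\]

Helper $j$ sends $\varphi(y^{\mathbf x}\tilde c_j)$ for $\mathbf x\in F_{1,j}\cup\dots\cup F_{h,j}$, and Proposition~\ref{prop:steps} shows that the repair always succeeds. By Proposition~\ref{prop:overlap} and \eqref{eq:box}, the expected number of symbols that it sends in one component is at most
\[
(1+12\delta)(1+\delta)\,\frac hs\,W^N\le\Big(1+\frac\eps2\Big)\frac hs\,W^N .
\]
Proposition~\ref{prop:balance}, applied to the $T$ components, gives the required repair scheme.

\subsection{MDS property and sub-packetization level}

The code is a Reed--Solomon code, so it is MDS. Its sub-packetization level is $\ell=TW^N$. We have
\[
N=O\big(\sigma^2\eps^{-2}\log n\big)=O\big(\eps^{-2}\log^4(r/\eps)\log n\big),
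\]
and both $\log W$ and $\log T$ are $O(\log(n/\eps))$. So $\log\ell=O(\eps^{-2}\log^6(n/\eps))$, which completes the proof of Theorem~\ref{thm:rs}.

\begin{remark}
The choice of parameters uses $r$ only as an upper bound on $s$. Replacing $r$ by $n$ there gives one field and one set of evaluation points that work for all dimensions $k$, with the same bound on $\ell$.
\end{remark}

\section{Conclusion and future directions}
\label{sec:conclusion}

Allowing a factor $1+\eps$ in bandwidth brings the sub-packetization of universal MDS codes down from exponential to quasi-polynomial, at every rate and even for Reed--Solomon codes. The gain is asymptotic, and our constants are far from practical. We also prove no matching lower bounds. The following questions are left open.

\begin{itemize}
\item \textbf{The optimal sub-packetization level.} We do not know whether universally repairable vector codes can have $\ell$ polynomial in $n$ for each fixed $\eps$. Nor do we know whether an exponential dependence on $1/\eps$ is necessary for arbitrary linear codes, even when $r=2$ and $h=1$.
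\item \textbf{Repair by transfer from arbitrary helpers.} When $d<n-h$, our helpers first multiply their blocks by $M(\alpha_j)$, which depends on the set of unavailable nodes. It would be interesting to know whether this computation can be avoided at subexponential sub-packetization.
\item \textbf{Other repair models.} We treat centralized repair with reliable helpers. The exactly optimal codes of \cite{YB17} also tolerate helpers that send wrong data. Obtaining this property, or near-optimal cooperative repair, with the sub-packetization levels of this paper is a natural next step.
\end{itemize}

\appendix

\section{Proofs of Propositions~\ref{prop:words} and~\ref{prop:balance}}
\label{app:chernoff}

We use the Chernoff bound in the following form. If $Z$ is a sum of independent random variables with values in $[0,1]$, and $\E Z\le\mu$, then $\Pb\big(Z\ge(1+\xi)\mu\big)\le e^{-\xi^2\mu/3}$ for $0<\xi\le1$.

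\begin{proof}[Proof of Proposition~\ref{prop:words}]
Choose the words independently and uniformly. For a given pair, the number of agreements has mean $D/Q\le\gamma D/2$. It reaches $\gamma D$ with probability at most $e^{-\gamma D/6}\le n^{-2}$. A union bound over the pairs proves the claim. The method of conditional expectations finds such words deterministically, in time polynomial in $n$, $D$ and $Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Run the schemes of the components independently. By omitting linearly dependent symbols, a helper never sends more than $\ell/T$ symbols in one component. Measured in units of $\ell/T$, its download is a sum of $T$ independent variables in $[0,1]$. The mean is at most $\mu=(1+\eps/2)Th/s$, and $\mu\ge T/r$. Since $(1+\eps/3)(1+\eps/2)\le1+\eps$, the download exceeds $(1+\eps)Th/s$ units with probability at most $e^{-\eps^2T/(27r)}\le n^{-2}$. There are fewer than $n$ helpers, so with probability at least $1-1/n$ none of them exceeds the bound.
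\end{proof}

\section{Proof of Proposition~\ref{prop:lambda}}
\label{app:lambda}

View $\A_0$ as the algebra of functions on the group $G=\{\pm1\}^m$.

We first treat a single $u\in[r]$. Let $V$ be the span of $C_u$, and let $c=\dim V=\lceil2^m/u\rceil$. For $A\subseteq G$, let $\mathrm{rk}(A)$ be the dimension of the restriction of $V$ to $A$. This is the rank function of a matroid on $G$. Translating a monomial by an element of $G$ changes at most its sign. So $V$ is translation invariant, and every translate of a basis of the matroid is a basis. A random translate of a basis meets $A$ in $c|A|/2^m$ points on average. Therefore
\[
\mathrm{rk}(A)\ge c|A|/2^m\ge|A|/u\qquad\text{for all }A\subseteq G .
\]
Edmonds' theorem~\cite{Edmonds} states that a matroid in which $|A|\le u\cdot\mathrm{rk}(A)$ for all $A$ can be partitioned into $u$ independent sets, and such a partition can be found in polynomial time. Let $A_0,\dots,A_{u-1}$ be such a partition, and let $\lambda_u$ be the function that equals $e$ on $A_e$.

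The indicator function of $A_e$ is a polynomial of degree less than $u$ in $\lambda_u$. Since $A_e$ is independent, multiplying this indicator by $V$ gives all functions supported on $A_e$. So the elements $x\lambda_u^e$, with $x\in C_u$ and $0\le e<u$, span $\A_0$.

Now regard the $2^m$ values $\lambda(g)$ as unknowns. For each $u$, choose $2^m$ pairs $(x,e)$ for which the elements $x\lambda_u^e$ form a basis. Let $\Phi_u$ be the determinant of the matrix $\big(x(g)\lambda(g)^e\big)$, whose rows are indexed by these pairs and whose columns are indexed by $g\in G$. Then $\Phi_u(\lambda_u)\ne0$. Each unknown occurs in one column only, so $\Phi_u$ has degree at most $u-1$ in it.

We make the $r$ witnesses $\lambda_1,\dots,\lambda_r$ agree, one point $g$ at a time. With the other values of $\lambda_u$ held fixed, at most $u-1$ choices of $\lambda_u(g)$ make $\Phi_u$ vanish. Over all $u$, this excludes at most $r(r-1)/2<r^2$ choices. So we can reset $\lambda_u(g)$, for all $u$, to a common value in $\{0,\dots,r^2-1\}$ while keeping every $\Phi_u(\lambda_u)$ nonzero. After all points have been processed, the witnesses coincide, and their common value is the required $\lambda$. \qed

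\section{Proof of Corollary~\ref{cor:region}}
\label{app:region}

Take the direct sum of $T'=\lceil n/\eps\rceil$ copies of a universally repairable code. For a Reed--Solomon code, this is again a Reed--Solomon code, over an extension of $\F$ of degree $T'$.

Number the survivors so that $b_1\ge\dots\ge b_{n-h}$, and put $b_0=1$ and $b_{n-h+1}=0$. The numbers $\nu_d=b_d-b_{d+1}$, for $0\le d\le n-h$, form a probability vector, and $b_j=\sum_{d\ge j}\nu_d$. Condition \eqref{eq:region} with $K=[k-h]$ reads
\begin{equation}
\label{eq:nu}
\sum_d\nu_d\,(d-k+h)^+\ge h .
\end{equation}
The probability vectors that satisfy \eqref{eq:nu} form a polytope, namely a simplex cut by a half-space. Each of its vertices defines a profile $b'_j=\sum_{d\ge j}\nu_d$. We claim that one copy of the code can follow each such profile up to a factor $1+\eps$. There are three kinds of vertices.
\begin{enumerate}
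\item $\nu$ is concentrated on one index $d\ge k$. The first $d$ survivors send their whole blocks.
\item $\nu$ is supported on two indices $d_1\le k-h$ and $d_2>k$, and \eqref{eq:nu} is tight. Then $\nu_{d_2}=h/(d_2-k+h)$. Repair $\Fc$ from the first $d_2$ survivors.
\item $\nu$ is supported on two indices with $k-h<d_1<k<d_2$, and \eqref{eq:nu} is tight. With $h'=k-d_1$, this gives $\nu_{d_2}=h'/(d_2-k+h')$, and $b'_j=1$ for $j\le d_1$. Repair $h'$ of the failed blocks from the first $d_2$ survivors, letting the first $d_1$ of them send their whole blocks. Then $k$ blocks are known, and they determine the rest.
\end{enumerate}

By Carath\'eodory's theorem, the given profile is a convex combination of at most $n$ vertex profiles, with weights $\mu_1,\mu_2,\dots$. Use the scheme of the $i$-th vertex on at most $\lfloor(1+\eps)\mu_iT'\rfloor$ copies. These numbers add up to at least $(1+\eps)T'-n\ge T'$, so all copies can be covered. Survivor $j$ then sends at most $(1+\eps)^2b_j\ell$ symbols, where $\ell$ is the sub-packetization level of the direct sum. \qed

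\end{document}
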